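# Counting the units of a partially observed random recurrent network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We record $K$ units, during $T$ steps, of a recurrent network of $N$ units with frozen Gaussian couplings. The size $N$, the couplings, the sigmoid response function and the noise level are unknown. The gain is arbitrary and the noise may vanish, so the chaotic phase is included. We build explicit estimators of $N$, of the effective spectral radius and of the share of the variance due to noise. Their relative error is of order $\frac{N}{KT}+\frac{(\log N)^7}{K^{1/4}}$. Hence they are consistent when $KT/N\to\infty$ and $K$ exceeds a power of $\log N$, even if both $K$ and $T$ are negligible compared with $N$. This threshold is sharp for the class of networks considered. When $KT=O(N)$, neither the size nor the spectral radius can be estimated consistently, even for linear networks.

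## 1. Introduction

### 1.1. Motivation

A recording of a large network usually reaches a small part of it; see Levina, Priesemann and Zierenberg [19] for a review. Two basic questions then arise. How many units does the network have, and how far is it from instability?

For the first question, Haehne, Casadiego, Peinke and Timme [14] obtain $N$ exactly as the rank of a detection matrix. With $K$ recorded units, they need more than $N$ nearby trajectories, each sampled more than $N/K$ times, hence more than $N^2$ numbers. Their rank identity concerns noiseless dynamics, and they name dominant noise and a small recorded fraction as limitations. Other methods use a consensus mode. Tyloo and Delabays [26] probe it with an external signal, and De Lellis and Porfiri [11] measure its diffusion.

For the second question, Dahmen, Grün, Diesmann and Helias [9] deduce the spectral radius of a random linear network from the dispersion of its cross-covariances. Their formula takes $N$ as an input. Hu and Sompolinsky [15] fit the covariance spectrum, and also compute it when a fixed fraction of the units is recorded. Costa et al. [8] study the attainable precision for a fully observed linear system with more time points than units. For nonlinear networks, the cross-covariances have been described, by the methods of statistical physics, by Clark, Abbott and Litwin-Kumar [7], Shen and Hu [24] and Clark [6].

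To our knowledge, it was not known how much data is needed to determine the size of such a network from one passive recording of a vanishing fraction of its units.

### 1.2. Model

We study the network of Sompolinsky, Crisanti and Sommers [25], in the discrete time form of Molgedey, Schuchhardt and Schuster [21]. The state of unit $i$ at time $t+1$ has two parts:

- a recurrent input $N^{-1/2}\sum_j W_{ij}f(x_t^j)$, where the weights $W_{ij}$ are drawn once and for all;
- a private noise of variance $\sigma^2\ge0$.

For such systems, finitely many units become independent as $N\to\infty$ on a fixed time interval; see [1, 3, 22]. In our setting, each of them converges to a Gaussian white noise. This limit carries no information on $N$, and it does not distinguish a deterministic network from pure noise.

### 1.3. Main goals

We show that the missing information becomes available when the total number $KT$ of recorded values exceeds the order of $N$. The main difficulty is that $T$ may be almost as large as $N$, while the dynamics is not contractive and reuses the same matrix at every step.

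## 2. Main results

### 2.1. Setting

Let $W$ be an $N\times N$ matrix and let $\xi_1,\xi_2,\dots$ be vectors of $\mathbb R^N$, all with independent standard Gaussian entries. With $f$ acting coordinatewise, we set
$$x_1=\sqrt q\,\xi_1,\qquad x_{t+1}=N^{-1/2}Wf(x_t)+\sigma\xi_{t+1}.$$
We observe $x_t^i$ for $i\le K$ and $t\le n:=T+2$, where $2\le K\le N$ and $T\ge2$. Probabilities are taken over both $W$ and the $\xi_t$. The letter $\zeta$ denotes a standard Gaussian variable.

### 2.2. Assumptions

**(H)** The function $f$ is odd, Lipschitz, nondecreasing, concave on $[0,\infty)$ and not identically zero. The number $q>0$ satisfies $q=\sigma^2+\mathbb E[f(\sqrt q\zeta)^2]$. If $f$ is linear, then $\sigma>0$.

Thus the network starts from the stationary law of its mean-field limit. We set
$$a=\mathbb E[f'(\sqrt q\zeta)],\qquad \rho=a^2,\qquad \kappa=1-\sigma^2/q .$$
The eigenvalues of the effective connectivity $aW/\sqrt N$ fill the disc of radius $a$, and we will see that $0<a<1$. The number $\kappa\in(0,1]$ is the share of the variance produced by the network itself.

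**Remark 2.1.** For $f=g\tanh$, a suitable $q$ exists for all $g>0$ if $\sigma>0$, and for all $g>1$ if $\sigma=0$. The latter case is the chaotic phase of [21, 25]. For $f(x)=gx$, it exists when $0<g<1$ and $\sigma>0$, and then $a=g$.

### 2.3. The result above the threshold

For $\tau\in\{0,1,2\}$, we introduce
$$c_\tau(i,j)=\frac1T\sum_{t=1}^T x^i_{t+\tau}x^j_t,\qquad b_\tau(i,j)=\frac1{T^2}\sum_{t=1}^T (x^i_{t+\tau}x^j_t)^2,\qquad h_\tau=c_\tau^2-b_\tau,$$
$$\mathcal S_\tau=\frac1{K(K-1)}\sum_{1\le i\ne j\le K}h_\tau(i,j),\qquad \hat q=\frac1{KT}\sum_{i=1}^K\sum_{t=1}^T(x^i_t)^2 .$$
Our estimators are
$$\hat N_T=\frac{\hat q^{\,2}\,\mathcal S_2}{\mathcal S_1^2-\mathcal S_0\mathcal S_2},\qquad \hat a_T=\sqrt{\frac{\mathcal S_2}{\mathcal S_1}},\qquad \hat\kappa_T=\sqrt{\frac{(1-\hat a_T^4)\,\mathcal S_0\mathcal S_2}{\mathcal S_1^2-\mathcal S_0\mathcal S_2}},$$
with the value $0$ when an expression is undefined. They use no knowledge of $N$, $W$, $f$, $\sigma$ or $q$. We write
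$$\mathcal E_T=|\hat N_T/N-1|+|\hat a_T-a|+|\hat\kappa_T-\kappa| .$$

**Theorem 2.2.** *Assume (H). There is a constant $C$, depending only on $(f,\sigma,q)$, such that for all $N\ge K\ge2$, $T\ge2$ and $\varepsilon\in(0,1)$,*
$$P(\mathcal E_T\ge\varepsilon)\le\frac C\varepsilon\Big(\frac N{KT}+(\log N)^7\sqrt{\frac TN}\Big).$$

The second term suggests truncating long recordings, and this can be done without knowing $N$. Let $T_*$ be the smallest power of two $T'\in[2,T]$ for which the statistics computed with horizon $T'$ satisfy
$$\mathcal S_1\ge \frac{\hat q^{\,2}}{T'\sqrt K}.\tag{1}$$
If there is none, set $T_*=T$.

**Theorem 2.3.** *Assume (H). There is a constant $C$, depending only on $(f,\sigma,q)$, such that for all $N\ge K\ge2$, $T\ge2$ and $\varepsilon\in(0,1)$,*
$$P(\mathcal E_{T_*}\ge\varepsilon)\le\frac C\varepsilon\Big(\frac N{KT}+\frac{(\log N)^7}{K^{1/4}}\Big).$$

**Remark 2.4.** If $K\ge N^\gamma$ for some $\gamma>0$, consistency only requires $KT/N\to\infty$. For instance, $K=T=\sqrt N\log N$ is enough. Unlike [14], we estimate $N$ in relative error and assume random couplings. In return, one trajectory and barely more than $N$ numbers suffice, at any noise level. Since $\kappa=1$ exactly when $\sigma=0$, the same data also separate a noiseless network from any given noisy one.

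### 2.4. The result below the threshold

Let $P_{N,g}$ be the law of the linear network $f(x)=gx$ of size $N$, with $\sigma^2=1-g^2$ and $q=1$.

**Theorem 2.5.** *Fix $g_0\in(0,1)$, and let $K\le N$ and $T$ depend on $N$.*

*(i) If $KT/N\to0$, the total variation distance between the observations under $P_{N,g}$ and an array of independent standard Gaussian variables tends to $0$, uniformly in $g\in(0,g_0]$.*

*(ii) If $KT\le AN$, there is $\varepsilon=\varepsilon(A,g_0)>0$ such that, for $N$ large and for all functions $\hat N$ and $\hat a$ of the observations,*
$$\max_{N\le N'\le2N}P_{N',g_0}\big(|\hat N/N'-1|\ge\varepsilon\big)\ge\frac12,\qquad \sup_{0<g\le g_0}P_{N,g}\big(|\hat a-g|\ge\varepsilon\big)\ge\frac12 .$$

**Remark 2.6.** Thus $KT/N\to\infty$ is necessary for uniformly consistent estimation in the class (H). We do not prove the lower bound for each nonlinear $f$ separately. We also do not claim that the second error terms in Theorems 2.2 and 2.3 are optimal.

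## 3. On the form of the estimators

This section is informal and is not used in the proofs.

The variable $c_\tau(i,j)$ is the sum of a frozen covariance of order $N^{-1/2}$ and of a sampling error of order $T^{-1/2}$. Subtracting $b_\tau$ removes the mean square of this error. After averaging over $K^2$ pairs, a signal of order $1/N$ competes with a fluctuation of order $1/(KT)$. Empirical variances corrected in this way are used by Dahmen et al. [9] for covariances. For the rates of Hawkes processes with $N$ known, they are used by Delattre and Fournier [10] and, on a subsample, by Liu [20].

To compute the signal, we exchange the sums over units and over times. With $\Gamma_{st}=\langle x_s,x_t\rangle/N$, the average of $h_\tau$ over all $N^2$ pairs is the average of $\Gamma_{s+\tau,t+\tau}\Gamma_{st}$ over $s<t$. A small overlap is multiplied by $\rho$ in one step. So $\Gamma$ should be an autoregression with coefficient $\rho$ along each diagonal, and a computation gives it the variance $(1+\nu)/N$, where
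$$\nu=\frac{\kappa^2}{1-\rho^2}.$$
The pairs $i=j$ contribute $1/N$ at lag $0$ and nothing at the other lags. For $q=1$, we therefore expect that $N\mathcal S_\tau\simeq\lambda_\tau$, where
$$\lambda_0=\nu,\qquad \lambda_1=\rho(1+\nu),\qquad \lambda_2=\rho^2(1+\nu).\tag{2}$$
In other words, $\mathcal S_0$ falls short of the geometric progression through $\mathcal S_1$ and $\mathcal S_2$ by $1/N$, whatever $f$ and $\sigma$ are. The estimator $\hat N_T$ measures this gap.

## 4. Optimality of the threshold in the linear model

In this section we prove Theorem 2.5.

### 4.1. Notation and Gaussian conditioning

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\mathbf e_t$ for the canonical basis vectors. We denote by $\mathrm{KL}$ the relative entropy and by $\gamma$ the standard Gaussian law in any dimension. Constants $C$ may change from line to line. They depend only on $g_0$ in Section 4.3, and only on $(f,\sigma,q)$ afterwards. For Gaussian concentration, nets and the subgaussian norm $\|\cdot\|_{\psi_2}$, we refer to [27].

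The following conditioning argument is classical; see Bolthausen [4], and Li and Wei [18] for its use over many iterations.

**Lemma 4.1.** *Let $\mathbf W$ be a standard Gaussian matrix with $N$ rows. Let $\mathbf o_1,\dots,\mathbf o_m$ be orthonormal, with $\mathbf o_1$ deterministic and $\mathbf o_t$ a measurable function of $\mathbf W\mathbf o_1,\dots,\mathbf W\mathbf o_{t-1}$. Then the vectors $\mathbf W\mathbf o_t$ are independent with law $\mathcal N(0,I_N)$.*

*Proof.* By induction, given the first $t-1$ of these vectors, the restriction of $\mathbf W$ to $\{\mathbf o_1,\dots,\mathbf o_{t-1}\}^\perp$ is standard Gaussian, and $\mathbf o_t$ is a fixed unit vector of this space. ∎

### 4.2. Gaussian vectors with a random covariance

Entropy bounds for such vectors are studied by Celli and Peccati [5]. We need one that is accurate in high dimension. We combine the Stein kernel formula for the score [17, 23] with a transport bound on a conditional mean, as in Lacker [16].

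**Lemma 4.2.** *Let $W$ be standard Gaussian, let $P(W\in\mathcal G)\ge1/2$, and write $\mathbb E'$ for the expectation given $W\in\mathcal G$. Let $\Delta$ be a bounded map from $\mathcal G$ to symmetric matrices, $L$-Lipschitz for the Frobenius norms, with $I+\Delta\succeq2cI$ for some $c\in(0,1/2)$. Draw $W$ conditioned on $\mathcal G$, then $y\sim\mathcal N(0,I+\Delta(W))$. For a constant $C_c$ depending only on $c$,*
$$\mathrm{KL}(\mathrm{law}(y)\,|\,\gamma)\le C_c\Big(\|\mathbb E'\Delta\|_F^2+L^2\big(1+\mathbb E'\|\Delta\|_F^2\big)\Big).$$

*Proof.* *Step 1.* Write $y=y'+\sqrt c\,\chi$, where $y'\sim\mathcal N(0,(1-c)I+\Delta)$ given $W$, and $\chi$ is an independent standard Gaussian vector. Set $\bar\Delta=\mathbb E'[\Delta\,|\,y']$. For a test function $\psi$, we integrate by parts first in $y'$ and then in $\chi$:
$$\mathbb E'[y'\psi(y)]=\mathbb E'[((1-c)I+\bar\Delta)\nabla\psi(y)]=c^{-1/2}\,\mathbb E'[((1-c)I+\bar\Delta)\chi\,\psi(y)].$$
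The density $p$ of $y$ satisfies $\nabla\log p(y)=-c^{-1/2}\mathbb E'[\chi\,|\,y]$. Hence $y+\nabla\log p(y)=c^{-1/2}\mathbb E'[\bar\Delta\chi\,|\,y]$. The Gaussian logarithmic Sobolev inequality gives
$$\mathrm{KL}(\mathrm{law}(y)\,|\,\gamma)\le\frac1{2c}\,\mathbb E'\|\bar\Delta\|_F^2 .$$

*Step 2.* If $\|B\|_F=1$, the function $\operatorname{tr}(B\Delta)$ extends to an $L$-Lipschitz function $F$ on the whole space. By Gaussian concentration and the entropy inequality, $|\pi(F)-\gamma(F)|\le L\sqrt{2\,\mathrm{KL}(\pi|\gamma)}$ for every law $\pi$. We apply this to $\gamma(\cdot\,|\,\mathcal G)$ and to the law $\pi_{y'}$ of $W$ given $y'$, and take the supremum over $B$:
$$\|\bar\Delta-\mathbb E'\Delta\|_F^2\le4L^2\big(\mathrm{KL}(\pi_{y'}|\gamma)+\log2\big).$$
The mean of $\mathrm{KL}(\pi_{y'}|\gamma)$ is at most $\log2$ plus the mutual information of $W$ and $y'$. The latter is at most
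$$\mathbb E'\,\mathrm{KL}\big(\mathcal N(0,(1-c)I+\Delta)\,\big|\,\mathcal N(0,(1-c)I)\big)\le C_c\,\mathbb E'\|\Delta\|_F^2,$$
because $u-1-\log u\le C_c(u-1)^2$ for $u\ge c$. ∎

### 4.3. Proof of Theorem 2.5

*Step 1.* Bai and Yin [2] proved that $\limsup_N\|(W/\sqrt N)^m\|\le m+1$ almost surely, for each fixed $m$. Choose $m$ with $(m+2)g_0^m\le1/2$ and set
$$\mathcal G=\{\|W/\sqrt N\|\le3,\ \|(W/\sqrt N)^m\|\le m+2\},\qquad J=gW/\sqrt N,\qquad\vartheta=2^{-1/m}.$$
Then $P(\mathcal G)\to1$ and $g\le\vartheta$. On $\mathcal G$, we have $\|J^j\|\le C\vartheta^j$ for all $j$. We take $N$ large enough that $P(\mathcal G)\ge3/4$.

Put $\sigma_1=1$ and $\sigma_r=\sigma$ for $r\ge2$. Given $W$, the process is centered Gaussian, and for $s\le t$,
$$R_{ts}:=\mathbb E[x_tx_s^\top|\,W]=\sum_{r=1}^s\sigma_r^2J^{t-r}(J^{s-r})^\top .\tag{3}$$
The conditional covariance $I+\Delta$ of the observations is made of the $K\times K$ corners of these matrices. On $\mathcal G$, the linear map $(x_t)\mapsto(\xi_t)$ has norm at most $4/\sigma$, so $I+\Delta\succeq\sigma^2I/16$.

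For $W,W'\in\mathcal G$, telescoping gives $\|J^j-J'^j\|_F\le Cj\vartheta^j\|W-W'\|_F/\sqrt N$. By (3), $R_{ts}$ is Lipschitz on $\mathcal G$ with constant $C\vartheta^{(t-s)/2}/\sqrt N$. Hence $\Delta$ is $L$-Lipschitz with $L^2=Cn/N$.

*Step 2.* The law of $W$ given $\mathcal G$ is invariant under conjugation by signed permutation matrices. For $i\ne j$, it follows that
$$\mathbb E'R_{ts}(i,j)=0,\qquad \mathbb E'R_{ts}(i,j)^2\le\frac{\mathbb E'\|R_{ts}\|_F^2}{N(N-1)}\le\frac{C\vartheta^{t-s}}N .$$

For the diagonal entries, set $\mathbf o_0=\mathbf e_1$. For $l\le N-2$, let $\mathbf o_{l+1}$ be the normalized projection of $W^\top\mathbf o_l$ on $\{\mathbf o_0,\dots,\mathbf o_l\}^\perp$. By Lemma 4.1, the vector $\chi_l=W^\top\mathbf o_l/\sqrt N-\mathbf o_{l+1}$ satisfies $\mathbb E|\chi_l|^2\le C(l+1)/N$. For $j<N$,
$$(J^\top)^j\mathbf e_1-g^j\mathbf o_j=\sum_{l<j}g^{l+1}(J^\top)^{j-1-l}\chi_l .$$
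Consequently,
$$\Big(\mathbb E'\big|\langle(J^\top)^j\mathbf e_1,(J^\top)^l\mathbf e_1\rangle-g^{2j}\mathbf 1_{\{j=l\}}\big|^2\Big)^{1/2}\le C(j+l)^{3/2}\vartheta^{j+l}N^{-1/2}.$$
This bound also holds, trivially, when $j\ge N$ or $l\ge N$. Since $\sum_{r\le s}\sigma_r^2g^{2(s-r)}=1$, formula (3) yields
$$\mathbb E'\big(R_{ts}(i,i)-\mathbf 1_{\{s=t\}}\big)^2\le C\vartheta^{t-s}/N.$$

Summing the entries, $\|\mathbb E'\Delta\|_F^2\le CKn/N$ and $\mathbb E'\|\Delta\|_F^2\le CK^2n/N$. By Lemma 4.2, the law $P'_{N,g}$ of the observations given $\mathcal G$ satisfies
$$\mathrm{KL}(P'_{N,g}\,|\,\gamma)\le C\Big(\frac{KT}N+\frac{K^2T^2}{N^2}\Big).\tag{4}$$
Pinsker's inequality proves (i).

*Step 3.* Set $B=C(A+A^2)$, with $C$ as in (4), and choose an integer $M$ with $\log M\ge4(B+\log2)$. Consider the sizes $N_j=\lfloor N(1+j/M)\rfloor$, $1\le j\le M$. For $N$ large, the events $E_j=\{|\hat N/N_j-1|<1/(5M)\}$ are disjoint, so $\gamma(E_j)\le1/M$ for some $j$. The entropy inequality gives
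$$P'_{N_j,g_0}(E_j)\le\frac{B+\log2}{\log M}\le\frac14,$$
whence $P_{N_j,g_0}(E_j)\le1/2$. For $\hat a$, we argue in the same way with the gains $g_j=jg_0/M$ and the events $\{|\hat a-g_j|<g_0/(2M)\}$. ∎

## 5. Some auxiliary Gaussian vectors

We return to a general $f$ and express the trajectory through independent Gaussian innovations.

Dividing $x_t$ by $\sqrt q$ preserves (H), $a$, $\kappa$, the three estimators and $T_*$. So we take $q=1$. Let $g$ be the Lipschitz constant of $f$, and set
$$\ell=\log N,\qquad \delta_0=\sqrt{n\ell/N},\qquad \delta=\ell^3\sqrt{n/N},\qquad\delta_1=\ell^6\sqrt{n/N}.$$
In Sections 5 to 8, we assume (H), that $N$ is large, and that
$$\ell^7\sqrt{T/N}\le1.\tag{5}$$
Then $\delta_0\le\delta\le\delta_1\le2/\ell$ and $\sqrt n\,\delta^2=\delta_1n/\sqrt N$.

We say that an estimate holds *with high probability* if, for each $A$, it holds with probability at least $1-N^{-A}$ once its constant and $N$ are large enough. This notion is stable under a union bound over polynomially many indices.

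### 5.1. Two scalar contractions

Set $\bar f_d(u)=\mathbb E[f(u+d\zeta)]$, which is odd in $u$, and $\varsigma(d)=(\sigma^2+\mathbb E[f(d\zeta)^2])^{1/2}$.

**Lemma 5.1.** *We have $0<a<1$. There are $\theta\in(0,1)$ and $\eta\in(0,1/2)$ such that, for $|d-1|\le\eta$, the function $\bar f_d$ is $\theta$-Lipschitz and*
$$|\varsigma(d)-1|\le\theta|d-1|,\qquad|\bar f_d(u)-au|\le C|u|(|u|+|d-1|).$$

*Proof.* We have $0<a=\mathbb E[\zeta f(\zeta)]\le\sqrt\kappa$. Concavity gives $0\le uf'(u)f(u)\le f(u)^2$, so $\varsigma'(1)=\mathbb E[\zeta f'(\zeta)f(\zeta)]\in[0,\kappa]$. Both upper bounds are strict unless $f$ is linear, and in that case $\kappa<1$. Thus $a<1$ and $\varsigma'(1)<1$, while $\varsigma(1)=1$.

Next, $f'$ is a mixture of indicators of symmetric intervals. Hence $0\le\bar f_d'(u)\le\bar f_d'(0)$, and $\bar f_d'(0)\to a$ as $d\to1$. Finally, $f'$ is bounded, so $(d,u)\mapsto\bar f_d'(u)$ is Lipschitz on $[1/2,3/2]\times\mathbb R$. This gives the last bound. ∎

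We put $\theta_1=(1+\theta)/2$.

### 5.2. The innovations

Let $\mathbf W=[W,\xi_1,\dots,\xi_n]$. Then $x_t=\mathbf Wp_t$, where the vectors $p_t\in\mathbb R^N\times\mathbb R^n$ are
$$p_1=(0,\mathbf e_1),\qquad p_{t+1}=(N^{-1/2}f(x_t),\,\sigma\mathbf e_{t+1}).$$
The Gram–Schmidt procedure gives $p_t=\sum_{s\le t}U_{st}\mathbf o_s$, with $U_{tt}\ge0$ and orthonormal vectors $\mathbf o_t\in\mathbb R^N\times\mathbb R^t\times\{0\}$. If $U_{tt}=0$, we choose $\mathbf o_t$ by a fixed measurable rule. By Lemma 4.1, the vectors $z_t=\mathbf W\mathbf o_t$ are independent and standard Gaussian. Let $\mathcal F_t=\sigma(z_1,\dots,z_t)$.

Let $X$, $Z$ and $Y$ be the $N\times n$ matrices with columns $x_t$, $z_t$ and $y_t=f(z_t)$. Rows are denoted by upper indices. We write $U=D+V$, with $D=\operatorname{diag}(d_t)$ and $V$ strictly upper triangular with columns $v_t$. Then
$$X=ZU,\qquad x_t=d_tz_t+\mu_t,\qquad\mu_t=Zv_t .$$
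Let $O_t$ be the $N\times t$ matrix formed by the first $N$ coordinates of $\mathbf o_1,\dots,\mathbf o_t$. Completing vectors by zeros when needed, we have
$$v_{t+1}=N^{-1/2}O_t^\top f(x_t),\qquad\|O_t\|\le1.\tag{6}$$
The variables $d_t$, $v_t$, $\mu_t$ and $O_t$ are $\mathcal F_{t-1}$-measurable. Also $d_1=1$, and the first row of $V$ vanishes.

**Lemma 5.2.** *Let $Z^{\mathcal I}$ be the matrix of the rows of $Z$ indexed by $\mathcal I$. With high probability,*
$$\Big\|\frac{Z^\top Z}N-I\Big\|+\Big\|\frac{Y^\top Z}N-aI\Big\|\le C\delta_0,\qquad\max_{i,t}|z^i_t|\le C\sqrt\ell,\qquad\max_{|\mathcal I|=n}\|Z^{\mathcal I}\|\le C\sqrt{n\ell}.$$

*Proof.* For unit vectors $u,w$, the variable $\langle Yu,Zw\rangle/N$ is an average of $N$ independent variables with mean $a\langle u,w\rangle$ and bounded subexponential norm. Bernstein's inequality and a net of $9^{2n}$ pairs give the bound for $Y^\top Z$. The case of $Z^\top Z$ is identical. The other two estimates follow from Gaussian tails and a union bound, since there are at most $N^n$ sets $\mathcal I$. ∎

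**Lemma 5.3.** *With high probability, $|v_t|+|d_t-1|\le C\delta_0$ for all $t\le n$.*

*Proof.* Condition on $\mathcal F_{t-1}$ and suppose that $|d_t-1|\le\eta$. The vector $f(x_t)-\bar f_{d_t}(\mu_t)$ has independent centered coordinates with bounded variances. So $|O_t^\top(f(x_t)-\bar f_{d_t}(\mu_t))|$ has second moment at most $Cn$. It is a $2g$-Lipschitz function of $z_t$, hence at most $C\sqrt{n\ell}$ with high probability. By Bernstein's inequality, $(\sigma^2+|f(d_tz_t)|^2/N)^{1/2}$ is within $C\delta_0$ of $\varsigma(d_t)$ with high probability.

Lemma 5.2 gives $|\mu_t|\le(1+C\delta_0)\sqrt N|v_t|$. We also have $|f(x_t)-f(d_tz_t)|\le g|\mu_t|$ and $\big|d_{t+1}-|p_{t+1}|\big|\le|v_{t+1}|$. By (6) and Lemma 5.1, with high probability, for all $t$ such that $|d_t-1|\le\eta$,
$$|v_{t+1}|\le\theta_1|v_t|+C\delta_0,\qquad|d_{t+1}-1|\le\theta|d_t-1|+2g|v_t|+|v_{t+1}|+C\delta_0 .$$
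We conclude by induction from $v_1=0$ and $d_1=1$. ∎

## 6. Analysis of the triangular random matrix

Lemma 5.3 only gives $\|V\|\le C\sqrt n\,\delta_0$, which is useless when $n\gg\sqrt N$. We first remove the factor $\sqrt n$, and then identify $V$ to leading order.

### 6.1. Forgetting the past

Set $k=2+\lceil\ell/(2\log(1/\theta_1))\rceil$. For $t>k$, put $s=t-k$ and $u_t=(U_{1t},\dots,U_{st})$. For $t\le k$, put $u_t=0$.

Let $Z_s$ consist of the first $s$ columns of $Z$. Let $\mathcal T$ be the set of arrays $(\Theta_{lr})_{s<l\le r<t}$ such that $|\Theta_{rr}-1|\le\eta$ and $|\Theta_{lr}|\le1$ for $l<r$. We introduce the events
$$\mathcal A_t=\Big\{\theta\|Z_s\|+g\max_{|\mathcal I|=n}\|Z_s^{\mathcal I}\|\le\theta_1\sqrt N,\ \ |v_{s+1}|\le1\Big\}\in\mathcal F_s,\qquad \mathcal B_t=\{(U_{lr})_{s<l\le r<t}\in\mathcal T\}.$$
By Lemmas 5.2 and 5.3, they all hold with high probability.

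**Lemma 6.1.** *There is $C_0$ such that, for all $t>k$ and every $\mathcal F_{t-k}$-measurable vector $w$ with $|w|\le1$,*
$$\mathbb E\Big[\exp\Big(\mathbf 1_{\mathcal A_t\cap\mathcal B_t}\frac{N\langle w,u_t\rangle^2}{C_0\ell^4}\Big)\,\Big|\,\mathcal F_{t-k}\Big]\le2 .$$

*Proof.* We work conditionally on $\mathcal F_s$, on the event $\mathcal A_t$. For a deterministic $\Theta\in\mathcal T$, define $\alpha_r=\alpha_r^\Theta\in\mathbb R^s$ by
$$\alpha_{s+1}=v_{s+1},\qquad\alpha_{r+1}=N^{-1/2}O_s^\top f\Big(Z_s\alpha_r+\sum_{l=s+1}^r\Theta_{lr}z_l\Big),\quad s<r<t .$$
By (6), substituting the random array $(U_{lr})$ for $\Theta$ gives $\alpha_t=u_t$.

*Step 1: the recursion contracts in mean square.* Let $|d-1|\le\eta$, let $z$ be standard Gaussian, and let $y,y'\in\mathbb R^N$ be fixed with $y-y'=Z_s\beta+h$. Denote by $\pi_j$ the squared norm of the $j$-th row of $O_s$. We separate the mean from the centered part, whose coordinates are independent:
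$$\big\|O_s^\top(f(y+dz)-f(y'+dz))\big\|_{L^2}\le\theta|y-y'|+g\Big(\sum_j\pi_j(y^j-y'^j)^2\Big)^{1/2}.$$
Since $0\le\pi_j\le1$ and $\sum_j\pi_j\le n$, we have $\sum_j\pi_j((Z_s\beta)^j)^2\le\max_{|\mathcal I|=n}|Z_s^{\mathcal I}\beta|^2$. By definition of $\mathcal A_t$,
$$N^{-1/2}\big\|O_s^\top(f(y+dz)-f(y'+dz))\big\|_{L^2}\le\theta_1|\beta|+(1+g)N^{-1/2}|h| .\tag{7}$$

*Step 2: the mean.* Run the same recursion from $\alpha_{s+1}=0$. The result is an odd function of $(z_l)_{l>s}$, hence centered. We compare the two solutions by (7) with $h=0$, and find $|\mathbb E\alpha_t|\le\theta_1^{k-1}\le N^{-1/2}$.

*Step 3: the fluctuations.* Fix $z_{s+1},\dots,z_l$ and replace $z_l$ by $z_l+h$. Then $\alpha_{l+1}$ moves by at most $2g|h|/\sqrt N$. At each later time $r$, the change in the argument of $f$ is $Z_s\beta+\Theta_{lr}h$, where $\beta$ is the change in $\alpha_r$. It does not depend on $z_r$, so (7) applies conditionally. Thus $\alpha_t$ moves by at most $C|h|/\sqrt N$ in $L^2$.

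It follows that $\mathbb E[\sqrt N\langle w,\alpha_t\rangle\,|\,z_{s+1},\dots,z_l]$ is $C$-Lipschitz in $z_l$. As in the martingale method for contracting chains [12], we apply Gaussian concentration to each of the $k-1$ increments. Together with Step 2, this gives
$$\big\|\sqrt N\langle w,\alpha_t^\Theta\rangle\big\|_{\psi_2}\le C\sqrt k .$$

*Step 4: uniformity in $\Theta$.* Since $\|Z_s\|\le C\sqrt N$, we have the pathwise bound
$$|\alpha_t^\Theta-\alpha_t^{\Theta'}|\le C^k\max_{l,r}|\Theta_{lr}-\Theta'_{lr}|\;N^{-1/2}\sum_{s<l<t}|z_l| .$$
Take a net $\mathcal T_0\subset\mathcal T$ of mesh $C^{-k}/(k\sqrt N)$. As $\Theta$ has at most $k^2$ entries, we can have $\log|\mathcal T_0|\le C\ell^3$. On $\mathcal B_t$,
$$\sqrt N|\langle w,u_t\rangle|\le\max_{\Theta\in\mathcal T_0}\sqrt N|\langle w,\alpha_t^\Theta\rangle|+\frac1{k\sqrt N}\sum_{s<l<t}|z_l| .$$
The right-hand side has subgaussian norm at most $C\sqrt k\,\ell^{3/2}+C\le C\ell^2$. ∎

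**Proposition 6.2.** *With high probability, $\|V\|$, $\|U-I\|$, $\max_{i,t}|\mu_t^i|$ and $\max_{i,t}|x_t^i-z_t^i|$ are all at most $C\delta$.*

*Proof.* Write $V=V'+V''$, where $V'$ has columns $u_t$. The matrix $V''$ has fewer than $k$ nonzero diagonals, and its entries are at most $C\delta_0$ by Lemma 5.3. So $\|V''\|\le Ck\delta_0$, and the entries of $ZV''$ are at most $Ck\sqrt\ell\,\delta_0$. Both quantities are at most $C\delta$.

Fix a unit vector $w\in\mathbb R^n$, and let $\omega_t$ be the exponent in Lemma 6.1. It is $\mathcal F_t$-measurable. Summing over one residue class of $t$ modulo $k$ and conditioning successively, we get $\mathbb E\exp(\sum\omega_t)\le2^n$. Hence $\sum_{t\le n}\omega_t\le Ckn\ell$ outside an event of probability $k2^ne^{-Cn\ell}$. When all the events $\mathcal A_t\cap\mathcal B_t$ hold, this reads
$$|V'^\top w|^2=\sum_t\langle w,u_t\rangle^2\le C\ell^6n/N.$$
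A union bound over a $1/2$-net of $5^n$ vectors gives $\|V'\|\le C\delta$.

Next, apply Lemma 6.1 with $w$ the normalized $i$-th row of $Z_{t-k}$. With high probability, $|\langle w,u_t\rangle|\le C\ell^{5/2}/\sqrt N$, and this row has norm at most $C\sqrt{n\ell}$. So the entries of $ZV'$ are at most $C\delta$. This proves the bounds on $V$ and $\mu_t^i$. The other two follow from Lemmas 5.2 and 5.3. ∎

### 6.2. The leading order

Denote by $[M]$ the strictly upper triangular part of a matrix $M$. Set
$$G=Y^\top Y/N,\qquad H=Z^\top Z/N,\qquad\Gamma=X^\top X/N.$$
We define two strictly upper triangular matrices by
$$\tilde V_{st}=\sum_{m=1}^{s-1}\rho^{m-1}G_{s-m,t-m}\quad(s<t),\qquad\tilde\Gamma=\tilde V+[H].$$

**Proposition 6.3.** *With high probability, $\|\Gamma-I\|\le C\delta$ and*
$$\|V-\tilde V\|_F+\|[\Gamma]-\tilde\Gamma\|_F\le C\sqrt n\,\delta^2 .$$

*Proof.* Call a matrix negligible if its Frobenius norm is at most $C\sqrt n\,\delta^2$ with high probability. Let $\Sigma=U^\top U$, the Gram matrix of the $p_t$. Since $[\Sigma]=DV+[V^\top V]$, the matrix $[\Sigma]-V$ is negligible.

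For $s<t<n$, we have $\Sigma_{s+1,t+1}=\langle f(x_s),f(x_t)\rangle/N$. Let $F$ be the matrix with columns $f(x_1),\dots,f(x_{n-1})$. Then $\|F\|^2\le N\|\Sigma\|\le2N$. We write $f(x_t)=y_t+a\mu_t+r_t+r_t'$, where
$$r_t=f(x_t)-y_t-\bar f_{d_t}(\mu_t),\qquad r'_t=\bar f_{d_t}(\mu_t)-a\mu_t .$$
Then
$$\begin{aligned}\langle f(x_s),f(x_t)\rangle-\langle y_s,y_t\rangle={}&a\langle y_s,\mu_t\rangle+a\langle f(x_s)-y_s,\mu_t\rangle+\langle f(x_s),r_t'\rangle\\&+\langle f(x_s)-y_s,y_t\rangle+\langle f(x_s),r_t\rangle .\end{aligned}$$
We divide by $N$ and treat the five terms as arrays indexed by $s<t$.

- The first is $a(Y^\top ZV)_{st}/N$. By Lemma 5.2 and Proposition 6.2, it equals $\rho V_{st}$ up to a negligible array.
- The second is negligible, because the entries of $f(x_s)-y_s$ are at most $C\delta$ and $\|ZV\|\le C\delta\sqrt N$.
- The third is negligible, because $\|F\|\le C\sqrt N$ and the entries of $r_t'$ are at most $C\delta^2$ by Lemma 5.1.
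- Given $\mathcal F_{t-1}$, each of $y_t$ and $r_t$ has independent centered coordinates. Their subgaussian norms are at most $C$ and $C(|d_t-1|+\max_i|\mu^i_t|)$ respectively. So the last two inner products are conditionally subgaussian, with a scale that is at most $C\delta\sqrt N$ with high probability. The corresponding entries are thus at most $C\delta\sqrt{\ell/N}$, and both arrays are negligible.

We have shown that $V_{s+1,t+1}=G_{st}+\rho V_{st}$ up to a negligible array. The matrix $\tilde V$ satisfies this recursion exactly, and both first rows vanish. Therefore
$$\|V-\tilde V\|_F\le\rho\|V-\tilde V\|_F+C\sqrt n\,\delta^2,$$
and $V-\tilde V$ is negligible since $\rho<1$.

Finally, $\Gamma=U^\top HU$ gives $\|\Gamma-\Sigma-(H-I)\|\le C\delta\delta_0$. The two claims on $\Gamma$ follow. ∎

We fix an event $\Omega$, with $P(\Omega)\ge1-N^{-2}$, on which the conclusions of Lemmas 5.2 and 5.3 and of Propositions 6.2 and 6.3 hold.

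Each of $\tilde V$ and $\tilde\Gamma$ has the form $N^{-1}\sum_{l=1}^NB^l$, where $B^l$ is strictly upper triangular and depends only on the row $Z^l$. The entries of $B^l$ are centered, with bounded moments of every order. The Minkowski and Marcinkiewicz–Zygmund inequalities give, for every fixed set $\mathcal I$,
$$\big\|\,\|B^l\|_F\big\|_{L^8}\le Cn,\qquad\Big\|\,\big\|\sum_{l\in\mathcal I}B^l\big\|_F\Big\|_{L^8}\le Cn\sqrt N.\tag{8}$$

## 7. The statistics of the whole network

Here we justify (2) for the average $\bar h_\tau=\frac1{N(N-1)}\sum_{i\ne j}h_\tau(i,j)$ over all pairs of distinct units.

**Proposition 7.1.** *For $\tau\in\{0,1,2\}$, we have $\mathbb E[\mathbf 1_\Omega|N\bar h_\tau-\lambda_\tau|]\le C(T^{-1}+\delta_1)$.*

*Proof.* We start from
$$h_\tau(i,j)=\frac2{T^2}\sum_{s<t\le T}x^i_{s+\tau}x^i_{t+\tau}x^j_sx^j_t,\tag{9}$$
which gives
$$(N-1)\bar h_\tau=\mathcal P-\frac1N\sum_ih_\tau(i,i),\qquad\mathcal P=\frac{2N}{T^2}\sum_{s<t\le T}\Gamma_{s+\tau,t+\tau}\Gamma_{st}.$$

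*Step 1.* Define $\tilde{\mathcal P}$ like $\mathcal P$, with $\tilde\Gamma$ in place of $\Gamma$. By the Cauchy–Schwarz inequality, Proposition 6.3 and (8),
$$\mathbb E[\mathbf 1_\Omega|\mathcal P-\tilde{\mathcal P}|]\le\frac{CN}{T^2}\Big(\sqrt n\,\delta^2\frac n{\sqrt N}+n\delta^4\Big)\le C\delta_1 .$$

*Step 2.* The variables $G_{st}$ and $H_{st}$, for $s<t$, are centered. Those attached to different pairs $(s,t)$ are uncorrelated, and
$$N\mathbb E[G_{st}^2]=\kappa^2,\qquad N\mathbb E[H_{st}^2]=1,\qquad N\mathbb E[G_{st}H_{st}]=\rho .$$
So $N\mathbb E[\tilde V_{st}^2]=\nu(1-\rho^{2s-2})$. For $\tau\ge1$, the entry $\tilde\Gamma_{s+\tau,t+\tau}$ equals $\rho^{\tau-1}G_{st}+\rho^\tau\tilde V_{st}$ plus terms uncorrelated with $\tilde\Gamma_{st}$. For all three lags, we obtain
$$N\mathbb E[\tilde\Gamma_{s+\tau,t+\tau}\tilde\Gamma_{st}]=\rho^\tau(1+\nu-\nu\rho^{2s-2}).$$
Hence $|\mathbb E\tilde{\mathcal P}-\rho^\tau(1+\nu)|\le C/T$.

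*Step 3.* The sum defining $\tilde{\mathcal P}$ is a combination, with summable geometric weights, of sums $\sum_{s<t}A_{s+m,t+m}A'_{s+m',t+m'}$ with $A,A'\in\{G,H\}$. The covariance of two terms of such a sum consists of a fourth cumulant and two products of covariances.

The cumulant is $O(N^{-3})$, because each factor is an average over $N$ independent rows. The products are $O(N^{-2})$, and for a given first term they vanish except for at most two choices of the second. So each sum has variance at most $C(T^4N^{-3}+T^2N^{-2})$. By Minkowski's inequality, $\operatorname{Var}\tilde{\mathcal P}\le C(N^{-1}+T^{-2})$.

*Step 4.* Let $h^Z_\tau$ be given by (9) with $z$ in place of $x$. By Proposition 6.2, $\mathbb E[\mathbf 1_\Omega|h_\tau(i,i)-h^Z_\tau(i,i)|]\le C\delta$. The variables $h_\tau^Z(i,i)$ are independent, with bounded variance and mean $(1-1/T)\mathbf 1_{\{\tau=0\}}$. Therefore
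$$\mathbb E\Big[\mathbf 1_\Omega\Big|\frac1N\sum_ih_\tau(i,i)-\mathbf 1_{\{\tau=0\}}\Big|\Big]\le C(T^{-1}+\delta).$$
Since $\lambda_\tau=\rho^\tau(1+\nu)-\mathbf 1_{\{\tau=0\}}$, the four steps give the result. ∎

## 8. The statistics of the recorded units

We now compare $\mathcal S_\tau$ with $\bar h_\tau$. For an array $h=(h_{ij})_{i\ne j}$ and a set $\mathcal I$, let $\bar h_{\mathcal I}$ be the average of $h$ over the pairs in $\mathcal I$, and $\bar h$ its average over all pairs. The rows of $X$ are exchangeable. So $\mathcal S_\tau$ has the law of $(\bar h_\tau)_{\mathcal I}$, where $\mathcal I$ is a uniform subset of size $K$, independent of the network.

We write $\|h\|_1$ and $\|h\|_2$ for the norms with respect to the uniform probability on pairs, and
$$\mathcal R(h)^2=\frac1N\sum_i\Big(\frac1N\sum_{j\ne i}(h_{ij}+h_{ji})\Big)^2 .$$
The next lemma is a form of Hoeffding's decomposition [13] for a finite population.

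**Lemma 8.1.** *Let $h$, $\varphi\ge0$ and $\psi\ge0$ be deterministic arrays with $|h|\le\varphi+\psi$. Then*
$$\mathbb E|\bar h_{\mathcal I}-\bar h|\le C\Big(\frac{\mathcal R(h)}{\sqrt K}+\frac{\|\varphi\|_2}K+\|\psi\|_1\Big).$$

*Proof.* We may symmetrize the three arrays. Set
$$\beta_i=\frac1{N-2}\sum_{j\ne i}(h_{ij}-\bar h),\qquad(\Pi h)_{ij}=h_{ij}-\bar h-\beta_i-\beta_j.$$
The linear map $\Pi$ is bounded for $\|\cdot\|_1$ and $\|\cdot\|_2$, and the rows of $\Pi h$ sum to zero. We have
$$\bar h_{\mathcal I}-\bar h=\frac2K\sum_{i\in\mathcal I}\beta_i+\overline{(\Pi h)}_{\mathcal I}.$$
The first term is centered, with variance at most $C\mathcal R(h)^2/K$.

Let $u$ be a symmetric array with zero row sums, and let $S=\sum_{i\ne j}u_{ij}^2$. Summing over distinct indices, $\sum u_{ij}u_{il}=-S$ and $\sum u_{ij}u_{lm}=2S$. Expanding the square gives $\mathbb E[\bar u_{\mathcal I}^2]\le4\|u\|_2^2/(K(K-1))$. We also have $\mathbb E|\bar u_{\mathcal I}|\le\|u\|_1$.

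Write $h=h'+h''$ with symmetric arrays such that $|h'|\le\varphi$ and $|h''|\le\psi$. We apply the first bound to $\Pi h'$ and the second to $\Pi h''$. ∎

In the two lemmas below, $\tau$ is fixed and $L=\sum_{t\le T}\mathbf e_{t+\tau}\mathbf e_t^\top$, so that $\|L\|\le1$.

**Lemma 8.2.** *We have $\mathbb E[\mathbf 1_\Omega\mathcal R(h_\tau)]\le C\big(\frac1{T\sqrt N}+\frac{\ell^7}N\big)$.*

*Proof.* Set $A=L[\Gamma]L^\top+L^\top[\Gamma]L$, and define $\tilde A$ in the same way from $\tilde\Gamma$. By (9),
$$\frac1N\sum_{j=1}^N\big(h_\tau(i,j)+h_\tau(j,i)\big)=\frac2{T^2}\Big(Z^i\tilde A(Z^i)^\top+Z^iM(Z^i)^\top\Big),\qquad M=UAU^\top-\tilde A .$$
Removing the term $j=i$ costs at most $C/N$ in $L^2$ on $\Omega$.

On $\Omega$, we have $\|A\|_F\le C\sqrt n\,\delta$, hence $\|M\|_F\le C\sqrt n\,\delta^2$. Therefore
$$\frac1N\sum_i\big(Z^iM(Z^i)^\top\big)^2\le\max_i|Z^i|^2\,\frac{\|ZM\|_F^2}N\le Cn^2\ell\delta^4 .$$
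This term contributes at most $C\ell^7/N$ to $\mathcal R(h_\tau)$.

We split $\tilde A$ into the part coming from row $i$ and the rest. The rest is strictly upper triangular and independent of $Z^i$. By (8), its quadratic form in $Z^i$ has $L^2$ norm at most $Cn/\sqrt N$. The part coming from row $i$ contributes at most $2|Z^i|^2\|B^i\|_F/N$, whose $L^2$ norm is at most $Cn^2/N$. Dividing by $T^2$ completes the proof. ∎

**Lemma 8.3.** *There are nonnegative random arrays $\varphi$ and $\psi$ with $|h_\tau|\le\varphi+\psi$ and*
$$\mathbb E[\mathbf 1_\Omega\|\varphi\|_2]\le C/T,\qquad\mathbf 1_\Omega\|\psi\|_1\le C\delta_1^2/N .$$

*Proof.* We have $c_\tau=T^{-1}ZULU^\top Z^\top$ and
$$ULU^\top=DLD+(\tilde VL+L\tilde V^\top)+M',$$
where
$$M'=(V-\tilde V)L+L(V-\tilde V)^\top+VL(D-I)+(D-I)LV^\top+VLV^\top .$$
Let $c_\tau=c'+c''+c'''$ be the corresponding decomposition. We take
$$\varphi=3(c')^2+3(c'')^2+b_\tau,\qquad\psi=3(c''')^2.$$
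On $\Omega$, we have $\|M'\|_F\le C\sqrt n\,\delta^2$ and $\|Z\|^2\le2N$. Thus $\|\psi\|_1\le Cn\delta^4/T^2\le C\delta_1^2/N$.

Fix $i\ne j$. On $\Omega$,
$$c'(i,j)=\frac1T\sum_{t\le T}(d_{t+\tau}\wedge2)(d_t\wedge2)\,z^i_{t+\tau}z^j_t .$$
The terms are martingale differences for $(\mathcal F_{t+\tau})_t$. By Burkholder's inequality, the right-hand side has $L^4$ norm at most $C/\sqrt T$.

For $c''(i,j)$, we write $\tilde V=N^{-1}\sum_lB^l$ and use (8).

- The rows $l\notin\{i,j\}$ give a bilinear form in $(Z^i,Z^j)$ with an independent matrix. Its $L^4$ norm is at most $Cn/(T\sqrt N)$.
- Given $Z^i$, the term $l=i$ is centered Gaussian with standard deviation at most $2|Z^i|\,\|B^i\|_F/(NT)$. Its $L^4$ norm is at most $C\sqrt n/N$. The same holds for $l=j$.

So $\|c''(i,j)\|_{L^4}\le C/\sqrt N\le C/\sqrt T$. Finally, $|x^i_t|\le1+|z_t^i|$ on $\Omega$, whence $\|\mathbf 1_\Omega b_\tau(i,j)\|_{L^2}\le C/T$. ∎

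**Proposition 8.4.** *For all $\varepsilon>0$ and $\tau\in\{0,1,2\}$,*
$$P(|N\mathcal S_\tau-\lambda_\tau|\ge\varepsilon)\le\frac C\varepsilon\Big(\frac N{KT}+\frac{\ell^7}{\sqrt K}+\delta_1\Big)+\frac1{N^2},$$
$$P(|\hat q-1|\ge\varepsilon)\le\frac C\varepsilon\Big(\frac1{\sqrt{KT}}+\delta\Big)+\frac1{N^2}.$$

*Proof.* We apply Lemma 8.1 conditionally on the network, and then Lemmas 8.2 and 8.3:
$$N\,\mathbb E\big[\mathbf 1_\Omega|(\bar h_\tau)_{\mathcal I}-\bar h_\tau|\big]\le C\Big(\frac{\sqrt N}{T\sqrt K}+\frac{\ell^7}{\sqrt K}+\frac N{KT}+\delta_1^2\Big).$$
Both $1/T$ and $\sqrt N/(T\sqrt K)$ are at most $N/(KT)$. Proposition 7.1 and Markov's inequality give the first bound.

Replacing $x$ by $z$ in $\hat q$ costs at most $C\delta$ in $L^1$ on $\Omega$. What remains is an average of $KT$ independent squared Gaussian variables. This gives the second bound. ∎

## 9. Proof of the main theorems above the threshold

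### 9.1. Proof of Theorem 2.2

We may assume that $N$ is large, that (5) holds and that $KT\ge N$, since otherwise the bound is trivial. Then $K^{-1/2}\le\sqrt{T/N}$.

The triple $(\hat N_T/N,\hat a_T,\hat\kappa_T)$ is the image of $(N\mathcal S_0,N\mathcal S_1,N\mathcal S_2,\hat q)$ under a map that does not depend on $N$. By (2),
$$\lambda_1^2-\lambda_0\lambda_2=\lambda_2>0,\qquad\lambda_2/\lambda_1=a^2,\qquad(1-a^4)\lambda_0=\kappa^2>0 .$$
So this map is smooth near $(\lambda_0,\lambda_1,\lambda_2,1)$ and sends that point to $(1,a,\kappa)$. Hence there is $c>0$ such that, for $\varepsilon\in(0,1)$, the event $\{\mathcal E_T\ge\varepsilon\}$ forces one of the four statistics to differ from its limit by at least $c\varepsilon$. We conclude with Proposition 8.4. ∎

### 9.2. Proof of Theorem 2.3

Set $T_0=N/\sqrt K$ and $\omega=\ell^7K^{-1/4}$. We may assume that $N$ is large and that $\omega$ is smaller than any given constant. Let $T_1$ be the power of two in $[4T_0/\lambda_1,8T_0/\lambda_1)$. Every horizon $T'\le T_1$ satisfies $\ell^7\sqrt{T'/N}\le C\omega$, hence (5). Condition (1) reads
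$$N\mathcal S_1\ge\hat q^{\,2}\,T_0/T' .$$

We sum the second bound of Proposition 8.4 over the powers of two up to $T_1$. Outside an event of probability $C\omega$, we have $\hat q^{\,2}\in[1/2,2]$ at all these horizons.

If (1) then holds at some $T'\le T_0/(4\lambda_1)$, we have $N\mathcal S_1-\lambda_1\ge T_0/(4T')$. By Proposition 8.4, this has probability at most
$$C\frac{T'}{T_0}\Big(\frac N{KT'}+\omega\Big)+\frac1{N^2}\le\frac C{\sqrt K}+C\omega\frac{T'}{T_0}.$$
The sum of these bounds over the relevant powers of two is at most $C\omega$.

At the horizon $T_1$, the threshold $\hat q^{\,2}T_0/T_1$ is at most $\lambda_1/2$. By Proposition 8.4 again, (1) fails there with probability at most $C\omega$.

Thus, outside an event of probability $C\omega$, either $T_*$ is a power of two in $(T_0/(4\lambda_1),T_1]$, or $T_*=T<T_1$. This leaves at most seven deterministic values $T'$. Each of them satisfies
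$$\frac N{KT'}+\ell^7\sqrt{\frac{T'}N}\le C\Big(\frac N{KT}+\omega\Big).$$
We apply Theorem 2.2 to each value and take a union bound. ∎
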